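\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rigorous Bounds on the Chemical Potential, Condensate Fraction and Pair Coherence Lengths of Two-Dimensional Fermi Gases with Spin-Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\begin{center}{\bf Abstract}\end{center}
We prove inequalities for the two-dimensional attractive Fermi gas with spin-orbit coupling (SOC) at $T=0$, valid throughout the BCS-BEC crossover. (1) In the full many-body theory, the Rashba velocity above which the chemical potential is negative at every binding energy lies between $v_F/\sqrt2$ and $v_F$. In mean-field theory it is strictly larger than $v_F/\sqrt2$. The remaining results are mean-field ones. (2) Every linear SOC that cannot be gauged away raises the gap and the condensate fraction and reduces the root-mean-square pair size. (3) For Rashba SOC the gap and the condensate fraction increase strictly with the coupling, and the decay length of singlet and triplet pairs decreases strictly. (4) Monotonicity fails for the singlet coherence length, and for the gap and the condensate fraction when the SOC is anisotropic.
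\end{minipage}
\end{center}

\vskip 1cm
\textbf{PACS} number(s): 03.75.Ss, 05.30.Fk, 67.85.Lm
\\

In a superconductor without an inversion center, spin-orbit coupling (SOC) splits the Fermi surface and mixes singlet with triplet pairs \cite{gorkov}. At low density Rashba SOC also increases the density of states, which favors pairing \cite{cappelluti}. Synthetic SOC in ultracold atoms \cite{lin,wang} makes it possible to ask what becomes of these effects when the attraction is tuned from the BCS to the BEC regime.

For the two-dimensional (2D) Rashba gas, Huang and Wan \cite{hw} solved the mean-field equations numerically at a few values of the Rashba velocity $v_R$. They found that the chemical potential is negative at every binding energy once $v_R$ exceeds about $v_F/\sqrt2$, that the condensate fraction grows with $v_R$, and that the singlet and triplet coherence lengths shrink. Expansions for weak and strong SOC were obtained in \cite{chen,he}. Further calculations treated the condensate fraction \cite{zhou}, Rashba-Dresselhaus mixtures \cite{dms,aniso} and the pair size \cite{yu}. Recently Kalkan and Iskin \cite{ki} separated the pair size into intraband and quantum-metric parts, and found numerically that the sum decreases with $v_R$. Beyond mean field there are quantum Monte Carlo results at selected parameters \cite{shi}. To our knowledge none of these trends has been established for all parameters.

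In this paper we prove statements that hold at every density and binding energy, and we identify trends that are not general. The critical SOC is bounded in the full many-body theory. The gap and the condensate fraction are controlled by a comparison principle for band structures, and the pair size by combining this principle with a sum rule.

We set $\hbar=2m=1$, so that $\epsilon_F=k_F^2=2\pi n$ at density $n$. The Hamiltonian is
\begin{align}
H&=\int d^2r\left\{\Psi^\dag h(-i\nabla)\Psi-U\Psi_\uparrow^\dag\Psi_\downarrow^\dag\Psi_\downarrow\Psi_\uparrow\right\},\label{H}\\
h(\vec k)&=k^2+2(\kappa_1k_y\sigma_x-\kappa_2k_x\sigma_y),\qquad \kappa_1\ge\kappa_2\ge0.\nonumber
\end{align}
Any SOC linear in momentum takes this form after rotations of space and spin. Rashba SOC is $\kappa_1=\kappa_2=\kappa$, with $v_R/v_F=\kappa/k_F$. For $\kappa_2=0$ the SOC can be gauged away. The fields contain the modes $k\le\Lambda$, and
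\begin{equation}
\frac1U=\int_{k\le\Lambda}\frac{d^2k}{(2\pi)^2}\frac1{2k^2+\epsilon_B},\label{U}
\end{equation}
where $\epsilon_B$ is the binding energy without SOC \cite{randeria}. We let first the area $V$ and then $\Lambda$ tend to infinity.

The bands are $\epsilon_\pm=k^2\pm2k\kappa(\gamma)$, where $\gamma$ is the polar angle of $\vec k$ and $\kappa(\gamma)^2=\kappa_1^2\sin^2\gamma+\kappa_2^2\cos^2\gamma$. Let $s(\epsilon)$ be $2\pi$ times the number of states per area below $\epsilon$, let $\epsilon(s)$ be its inverse, and put $w=ds/d\epsilon$. Solving $\epsilon_\pm=\epsilon$ along each direction gives $w=1$ for $\epsilon>0$, and
\begin{equation}
w(\epsilon)=\int_{\kappa(\gamma)^2>-\epsilon}\frac{d\gamma}{2\pi}\frac{\kappa(\gamma)}{\sqrt{\kappa(\gamma)^2+\epsilon}},\qquad -\kappa_1^2<\epsilon<0.\label{w}
\end{equation}
For $-\kappa_2^2<\epsilon<0$ all angles contribute and the integrand exceeds $1$. For $\epsilon<-\kappa_2^2$, put $\delta=\kappa_1^2-\kappa_2^2$ and substitute $\sqrt\delta\cos\gamma=\sqrt{\kappa_1^2+\epsilon}\,\sin\alpha$. Then
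\begin{equation}
w(\epsilon)=\frac2\pi\int_0^{\pi/2}d\alpha\left[1+\frac{\kappa_2^2}{\delta-(\kappa_1^2+\epsilon)\sin^2\alpha}\right]^{1/2}.\label{w2}
\end{equation}
Thus $w\ge1$ throughout the spectrum, and $w\equiv1$ only if $\kappa_2=0$.

In mean-field theory the quasiparticle energy is $E=\sqrt{(\epsilon-\mu)^2+\Delta^2}$. Define an angle $\theta(s)\in(0,\pi)$ and an occupation number $t(s)$ by
\begin{equation}
\cot\theta=\frac{\epsilon(s)-\mu}{\Delta},\qquad t=\frac{1-\cos\theta}2 .
\end{equation}
The number and gap equations of \cite{hw} become
\begin{equation}
\int_0^\infty t\,ds=\epsilon_F,\qquad
\Gamma(\Delta)\equiv\int_0^\infty ds\left[\frac{\sin\theta}\Delta-\frac1{s+\epsilon_B/2}\right]=0.\label{gap}
\end{equation}
Cutting off $s$ instead of $k$ changes such integrals only by $O(\kappa_1/\Lambda)$. The first equation fixes $\mu$ for each $\Delta$, and we regard $\Gamma$ as a function of $\Delta$ at fixed density. With $A=\int ds/E^3$ and $B=\int ds\,(\epsilon-\mu)/E^3$,
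\begin{equation}
\frac{d\mu}{d\Delta}=-\frac B{\Delta A},\qquad \frac{d\Gamma}{d\Delta}=-\Delta A-\frac{B^2}{\Delta A}<0.\label{mono}
\end{equation}
Also $\Gamma\to+\infty$ as $\Delta\to0$ (the Cooper logarithm), $\Gamma\to-\infty$ as $\Delta\to\infty$, and $\epsilon_B$ enters $\Gamma$ only through an additive term $\ln\epsilon_B$. So the solution is unique, and $\Delta$ increases from $0$ to $\infty$ with $\epsilon_B$. We write $\theta_b=\theta(0)$ for the angle at the band bottom. Without SOC, $ds=\Delta|d\theta|/\sin^2\theta$ and
\begin{equation}
\tan\frac{\theta_b}2=\frac{2\epsilon_F}\Delta,\qquad \Gamma(\Delta)=2\ln\frac{\Delta_0}\Delta,\qquad \Delta_0=\sqrt{2\epsilon_F\epsilon_B}.\label{free}
\end{equation}

Our comparison uses the single-crossing criterion for convex order \cite{kn}. Take two profiles $\theta_1(s)$ and $\theta_2(s)$ of equal density, such that $\cot\theta_1-\cot\theta_2$ is nondecreasing and not constant. Since $\int(t_2-t_1)ds=0$, this difference takes both signs. Hence there is a point $s_*$, with common occupation $t_*$, such that $t_1\ge t_2\ge t_*$ for $s<s_*$ and $t_1\le t_2\le t_*$ for $s>s_*$. For a strictly concave function $G$ we have, on both sides of $s_*$,
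\[
G(t_2)-G(t_1)\ge G'(t_2)(t_2-t_1)\ge G'(t_*)(t_2-t_1).
\]
The first inequality is strict wherever $t_1\ne t_2$. Therefore
\begin{equation}
\int_0^\infty[G(t_2)-G(t_1)]\,ds>0,\qquad \theta_2(0)<\theta_1(0).\label{cross}
\end{equation}

Call spectrum 2 \emph{flatter} than spectrum 1 if $\epsilon_1(s)-\epsilon_2(s)$ is nondecreasing and not constant. At equal $\Delta$ we may then apply (\ref{cross}) with $G=2\sqrt{t(1-t)}=\sin\theta$. This gives $\Gamma_2(\Delta)>\Gamma_1(\Delta)$, and by (\ref{mono}) \emph{the flatter spectrum has the larger gap}. Because $d\epsilon/ds=1/w\le1$, every spectrum with $\kappa_2>0$ is flatter than the one without SOC. For Rashba SOC, (\ref{w}) gives $d\epsilon/ds=\min(1,s/2\kappa^2)$, so a larger $\kappa$ always gives a flatter spectrum. At every $n$ and $\epsilon_B$ we conclude that
\begin{equation}
\begin{array}{l}
\Delta>\Delta_0\ \text{ whenever }\kappa_2>0,\\[2pt]
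\Delta\text{ is strictly increasing in }v_R\text{ for Rashba SOC.}
\end{array}\label{resgap}
\end{equation}

We turn to the chemical potential of the Rashba gas. As in \cite{hw}, $\mu$ is measured from the band crossing at $k=0$. The critical value $v_R^c$ is the infimum of the velocities for which $\mu<0$ at every $\epsilon_B$. In this discussion we choose the unit $\kappa=1$.

In mean-field theory, the value of $\epsilon_F$ that corresponds to $\mu=0$ is
\[
\mathcal N(\Delta)=2-\int_0^1\frac{u(y)\,dy}{\sqrt{1-y}}+\int_0^\infty u(y)\,dy,\qquad
u(y)=\frac12\left(1-\frac y{\sqrt{y^2+\Delta^2}}\right).
\]
The density increases with $\mu$ at fixed $\Delta$, so $\mu<0$ exactly when $\epsilon_F<\mathcal N(\Delta)$. Since $\Delta$ takes all positive values, $(v_F/v_R^c)^2=\inf_\Delta\mathcal N$. From $\Delta^2/[4(y^2+\Delta^2)]\le u\le\Delta^2/(4y^2)$ and $(1-y)^{-1/2}\ge1+y/2$ we get
\[
\mathcal N\le2+\frac{\Delta^2}4-\frac{\Delta^2}{16}\ln\left(1+\frac1{\Delta^2}\right),
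\]
which is below $2$ for small $\Delta$. On the other hand $u$ decreases while $(1-y)^{-1/2}$ increases. Chebyshev's integral inequality then bounds the first integral in $\mathcal N$ by $2\int_0^1u\,dy$, so that $\mathcal N\ge1+\sqrt{1+\Delta^2}-\Delta/2\ge1+\sqrt3/2$. Thus
\begin{equation}
v_F/\sqrt2<v_R^c\le(\sqrt3-1)\,v_F\qquad\text{(mean field).}\label{vcmf}
\end{equation}
Note that $\mathcal N\to2$ as $\Delta\to0$ and $\mathcal N\to\infty$ as $\Delta\to\infty$. In the window $v_F/\sqrt2<v_R<v_R^c$ the chemical potential is therefore re-entrant. It is negative at weak binding, positive at some intermediate binding, and negative again at strong binding.

A finite critical value also exists for the Hamiltonian (\ref{H}) itself, with no approximation. Here density $n$ has chemical potential $\mu$ if $n$ is a limit of densities of ground states of $H-\mu N$. The bounds below hold for every such limit. We need the following inequality, in which $\omega$ is any positive function of the energy and $\hat n_{k\pm}$ are the band occupation operators:
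\begin{equation}
\int d^2r\,\Psi_\uparrow^\dag\Psi_\downarrow^\dag\Psi_\downarrow\Psi_\uparrow\le J_\omega\sum_{k,\pm}\omega(\epsilon_\pm)\hat n_{k\pm},\qquad
J_\omega=\frac1V\sum_{k,\pm}\frac1{4\omega(\epsilon_\pm)}.\label{op}
\end{equation}
Without SOC, the corresponding stability bound was proved by Goto using spin-reflection positivity \cite{goto}. We give a direct proof that allows for SOC. It uses heat kernels together with the boundedness of fermion operators, tools that are also used for the dilute repulsive gas \cite{hss}.

Put $\Psi^\tau=e^{-\tau\omega(h)}\Psi$ and let a dot denote $\partial_\tau$. Annihilation operators anticommute, so
\[
\Psi_\downarrow\Psi_\uparrow=\int_0^\infty d\tau\left(\Psi^\tau_\uparrow\dot\Psi^\tau_\downarrow-\Psi^\tau_\downarrow\dot\Psi^\tau_\uparrow\right).
\]
Each band spinor has weight $1/2$ on either spin. Hence the squared operator norm of $\Psi_\alpha^\tau(\vec r)$, which equals its anticommutator with its adjoint, is $p(\tau)=(2V)^{-1}\sum_{k,\pm}e^{-2\tau\omega}$. Fix a state $\chi$ and write $\|X\|^2=\int d^2r\,\|X(\vec r)\chi\|^2$. The triangle and Cauchy-Schwarz inequalities give
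\[
\|\Psi_\downarrow\Psi_\uparrow\|^2\le\left[\int_0^\infty\! d\tau\sqrt{p}\,\sum_\alpha\|\dot\Psi^\tau_\alpha\|\right]^2
\le\int_0^\infty\! p\,d\tau\cdot2\int_0^\infty\! d\tau\sum_\alpha\|\dot\Psi_\alpha^\tau\|^2 .
\]
The first factor on the right is $J_\omega$. Since $\sum_\alpha\|\dot\Psi_\alpha^\tau\|^2=\sum\omega^2e^{-2\tau\omega}\langle\hat n\rangle$, the second is $\sum\omega\langle\hat n\rangle$. This proves (\ref{op}). Comparing $J_\omega$ with (\ref{U}), we obtain for large $V$ and $\Lambda$
\begin{equation}
H\ge\sum_{k,\pm}(\epsilon_\pm-\omega)\hat n_{k\pm}\qquad\text{if}\qquad
I_\omega\equiv\int_0^\infty ds\left[\frac1{\omega}-\frac1{s+\epsilon_B/2}\right]<0.\label{low}
\end{equation}

Let $\beta>0$ be the unique number for which $I_\omega=0$ when $\omega=\epsilon+1+\beta$. This is the two-body bound-state condition \cite{he}. Applying (\ref{low}) with a slightly larger $\beta$ and passing to the limit, we find $\langle H\rangle/V\ge-(1+\beta)n$ in every state.

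For an upper bound take the BCS state with $\mu=0$ and an arbitrary $\Delta\ge0$. By Wick's theorem its interaction energy per area is at most $-U|\langle\Psi_\downarrow\Psi_\uparrow\rangle|^2$, and this is at most $\Delta^2/U-2\Delta|\langle\Psi_\downarrow\Psi_\uparrow\rangle|$. Eliminating $U$ in favor of $\beta$, we see that the ground-state energy per area of $H$ is at most $-\mathcal P(\Delta)/2\pi$, where
\[
\mathcal P(\Delta)=\int_0^\infty ds\left[\frac{\sqrt{\epsilon^2+\Delta^2}-\epsilon}2-\frac{\Delta^2}{4(\epsilon+1+\beta)}\right].
\]
Consequently every ground state at $\mu=0$ has $\epsilon_F\ge\mathcal P(\Delta)/(1+\beta)$.

This ratio can always be made larger than $1$. For $\beta<1/3$ it suffices that $\mathcal P(0)=4/3$. For $\beta\ge1/3$ take $\Delta=2\beta$. For $\epsilon<0$ write $\epsilon=x^2-1$, so that $ds=2dx$. Then
\[
\mathcal P(2\beta)=\frac{\beta^2}2+\beta^2\ln\Big(1+\frac1\beta\Big)+\frac23+\int_0^1\!\sqrt{(1-x^2)^2+4\beta^2}\,dx-2\beta^{3/2}\arctan\frac1{\sqrt\beta}.
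\]
We use $\sqrt{y^2+4\beta^2}\ge(3y+8\beta)/5$ and $\ln(1+1/\beta)\ge2/(2\beta+1)$. We also use $\arctan v\le v(15+4v^2)/(15+9v^2)$, which follows by comparing derivatives. The result is
\begin{align*}
\mathcal P(2\beta)-1-\beta&\ge\frac12\Big(\beta-\frac25\Big)^2-\frac1{75}+\frac{\beta}{2\beta+1}\cdot\frac{5\beta+1}{15\beta+9}\\
&\ge\frac4{105}-\frac1{75}>0,
\end{align*}
because both fractions in the product increase with $\beta$. So $k_F>\kappa$ at $\mu=0$. The density is nondecreasing in $\mu$, and therefore $v_R\ge v_F$ forces $\mu<0$ at every $\epsilon_B$.

For the converse, fix $\mu,\lambda>0$ and take $\omega=\max(\epsilon-\mu,\lambda)$. Then $I_\omega<0$ for small $\epsilon_B$, and (\ref{low}) gives $H-\mu N\ge-VP_0(\mu+\lambda)$, where $P_0$ is the pressure of the free Rashba gas. A ground state of $H$ has energy at most $-VP_0(0)$, so its density obeys $n\le[P_0(\mu+\lambda)-P_0(0)]/\mu$. Letting $\epsilon_B$, $\lambda$ and $\mu$ tend to zero in this order gives $\limsup n\le P_0'(0)=\kappa^2/\pi$. If $v_R<v_F/\sqrt2$ the given density is larger than this, so its chemical potential is positive at weak binding. We have proved
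\begin{equation}
v_F/\sqrt2\le v_R^c\le v_F\qquad\text{(full many-body theory).}\label{vcex}
\end{equation}

Next we consider the condensate fraction, returning to mean-field theory and general SOC. The expression of \cite{hw}, which includes singlet and triplet pairs, reads
\begin{equation}
n_0=\frac1{4\epsilon_F}\int_0^\infty\sin^2\theta\,ds=\frac1{\epsilon_F}\int_0^\infty t(1-t)\,ds.
\end{equation}
Let spectrum 2 be flatter than spectrum 1. We already know that $\Delta_2>\Delta_1$, so for the two self-consistent solutions
\[
\cot\theta_1-\cot\theta_2=\frac{\epsilon_1-\epsilon_2}{\Delta_1}+\epsilon_2\left(\frac1{\Delta_1}-\frac1{\Delta_2}\right)+\text{const}
\]
is increasing. Equation (\ref{cross}) with $G=t(1-t)$ shows that the flatter spectrum has the larger $n_0$ and the smaller $\theta_b$. At every $n$ and $\epsilon_B$, therefore,
\begin{equation}
\begin{array}{l}
n_0\text{ exceeds its value without SOC whenever }\kappa_2>0,\\[2pt]
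n_0\text{ is strictly increasing in }v_R\text{ for Rashba SOC.}
\end{array}\label{resn}
\end{equation}

The monotonicity in (\ref{resgap}) and (\ref{resn}) fails for every anisotropic coupling $\kappa_1>\kappa_2>0$. Suppose that $w$ has a finite value $w_F$ at the free Fermi level. As $\epsilon_B\to0$, the gap equation gives $2w_F\ln\Delta\sim\ln\epsilon_B$, and $n_0\sim\pi w_F\Delta/4\epsilon_F$. Of two gases, the one with larger $w_F$ thus has the larger $\Delta$ and $n_0$ at sufficiently weak binding. Now multiply $\kappa_1$ and $\kappa_2$ by a growing factor at fixed density. The Fermi level passes through $-\kappa_2^2$, where (\ref{w2}) diverges, and afterwards $w_F$ falls to the finite value $\kappa_1/\sqrt\delta$. So at weak binding a stronger SOC can give a smaller gap and a smaller condensate. Near this van Hove point a weakly bound mixture also has a larger $n_0$ than the Rashba gas with the same $\kappa_1^2+\kappa_2^2$. This is opposite to the trend seen numerically in \cite{dms}.

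Finally we treat the pair coherence lengths. Up to a constant spin matrix, the pair amplitude is $\frac\Delta2F(h(\vec k))$ with $F(\epsilon)=1/E$. Its trace and traceless parts are the singlet and triplet amplitudes, whose root-mean-square sizes are $\xi^s_{pair}$ and $\xi^t_{pair}$. The mean of their squares, weighted by the two condensate fractions, is
\begin{equation}
\xi^2=\frac{\int d^2k\,{\rm Tr}\,|\nabla_kF(h)|^2}{\int d^2k\,{\rm Tr}\,F(h)^2}.\label{xi}
\end{equation}
This is the squared pair size of \cite{ki}, including its quantum-metric part. We denote by $\xi_0$ the value of $\xi$ without SOC at the same $n$ and $\epsilon_B$.

Choose a function $Y$ with $Y''=(F')^2$ and $Y'(\infty)=0$. Work in the eigenbasis of $h$, and read difference quotients as derivatives when $\epsilon_a=\epsilon_b$. The Cauchy-Schwarz inequality gives
\begin{align*}
{\rm Tr}\,|\nabla F(h)|^2&=\sum_{a,b}|(\nabla h)_{ab}|^2\left[\frac{F(\epsilon_a)-F(\epsilon_b)}{\epsilon_a-\epsilon_b}\right]^2\\
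&\le\sum_{a,b}|(\nabla h)_{ab}|^2\,\frac{Y'(\epsilon_a)-Y'(\epsilon_b)}{\epsilon_a-\epsilon_b}
=\nabla^2{\rm Tr}\,Y(h)-4\,{\rm Tr}\,Y'(h).
\end{align*}
The last step is second-order perturbation theory with $\nabla^2h=4$, and is a form of the $f$-sum rule. The Laplacian integrates to zero because $Y'=O(\epsilon^{-3})$. Moreover $-Y'=q(\theta)/\Delta^3$, where
\[
q(\theta)=\int_0^\theta\sin^2\theta'\cos^2\theta'\,d\theta'=\frac\theta8-\frac{\sin4\theta}{32}.
\]
We arrive at a bound that involves only the density of states,
\begin{equation}
\xi^2\le\frac{4S}{\Delta C},\qquad S=\int_0^\infty q(\theta)\,ds,\qquad C=\int_0^\infty\sin^2\theta\,ds.\label{sum}
\end{equation}
Without SOC this is an equality, with $C=\Delta\theta_b$ and $S=\Delta M(\theta_b)$, where
\[
M(\theta)=\int_0^\theta\frac{q(\theta')}{\sin^2\theta'}\,d\theta'=\frac{1+\sin^2\theta-\theta\cot\theta}8 .
\]
Putting $R(\theta)=M(\theta)/\theta$, we recover the known result \cite{randeria} in the form $\xi_0^2=4R(\theta_0)/\Delta_0$, with $\tan(\theta_0/2)=2\epsilon_F/\Delta_0$.

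We need two elementary facts:
\begin{enumerate}
\item[(a)] $R$ is increasing on $(0,\pi)$.
\item[(b)] For $0<\theta_r<\pi$ let $W(\theta)=q(\theta)-R(\theta_r)\sin^2\theta-\frac12M(\theta_r)\sin\theta$. Then $W(\theta)/(1-\cos\theta)$ is increasing on $(0,\theta_r)$.
\end{enumerate}
Write $c=\cos\theta$ and $z=\theta/\sin\theta$. Comparing derivatives gives the classical bounds $3\sin\theta/(2+c)\le\theta\le[\sin\theta+4\tan(\theta/2)]/3$, that is,
\[
\frac3{2+c}\le z\le\frac{5+c}{3(1+c)}.
\]

For (a), we have $8\theta^2R'=z^2+2zc(1-c^2)-2+c^2$, which increases with $z$ for $z\ge1$. At the lower bound for $z$ it equals $(1-c)(1+5c+13c^2+5c^3)/(2+c)^2$. This is positive, since the cubic is at least $1+5c+8c^2>0$.

For (b), the derivative of $W/(1-c)$, multiplied by $(1-c)^2$, is
\[
c^2(1-c)\sin^2\theta-q\sin\theta+R(\theta_r)(1-c)^2\sin\theta+\tfrac12M(\theta_r)(1-c).
\]
Both $R$ and $M$ are increasing, so replacing $\theta_r$ by $\theta$ can only lower this expression. It then becomes $(1-c)P/8$, with
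\[
P=1-2c+\tfrac{15}2c^2+2c^3-6c^4-z\left(1+\tfrac32c\right)+\frac{(2-c^2)(1-c)}z .
\]
For $c\le-2/3$ the two terms containing $z$ are nonnegative, and the rest is at least $1-2c-c^2/2>0$. For $c>-2/3$, $P$ decreases with $z$, and the upper bound for $z$ gives
\[
6(1+c)(5+c)P\ge(1-c)\left(16-67c+6c^2+267c^3+222c^4+36c^5\right).
\]
For $c\ge0$ the quintic is at least $16-67c+267c^3>3$. For $y=-c\in[0,2/3]$ it is at least
\[
(16+67y-91y^2)+y^2(91-267y+198y^2).
\]
The first bracket is positive on this interval, and the second has negative discriminant. Thus $P>0$, which proves (b).

Now let $\kappa_2>0$ and $r=\Delta/\Delta_0>1$. We compare the gas with a reference profile that has no SOC but the same $\Delta$ and $\epsilon_F$. Its bottom angle is given by $\tan(\theta_r/2)=2\epsilon_F/\Delta$, so $\theta_r<\theta_0$. Equation (\ref{cross}) gives $\theta_b<\theta_r$ and $C>\Delta\theta_r$.

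As a measure in $\theta$, $ds$ equals $w\Delta\,d\theta/\sin^2\theta$ on $(0,\theta_b)$ for the gas, and $\Delta\,d\theta/\sin^2\theta$ on $(0,\theta_r)$ for the reference. Let $d\nu$ be the first measure minus the second. It vanishes near $\theta=0$, is nonnegative below $\theta_b$, and is negative above $\theta_b$. By (\ref{gap}) and (\ref{free}),
\[
\int(1-\cos\theta)\,d\nu=0,\qquad\int\sin\theta\,d\nu=2\Delta\ln r .
\]
By the first relation we may subtract from $W/(1-\cos\theta)$ its value at $\theta_b$ without changing $\int W\,d\nu$. Fact (b) and the signs of $d\nu$ then give $\int W\,d\nu\le0$. Written out, this says
\[
S\le R(\theta_r)\,(C+\Delta\theta_r\ln r)\le R(\theta_r)\,C\,(1+\ln r).
\]
We insert this in (\ref{sum}) and use $R(\theta_r)\le R(\theta_0)$. For every linear SOC with $\kappa_2>0$, and at every $n$ and $\epsilon_B$,
\begin{equation}
\frac{\xi^2}{\xi_0^2}\le\frac{1+\ln r}r<1,\qquad r=\frac\Delta{\Delta_0}.\label{resxi}
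\end{equation}
For Rashba SOC this upper bound decreases strictly with $v_R$, by (\ref{resgap}).

The Rashba gas also has a pair length that is itself strictly monotone. Put $f(x)=[(x^2-\kappa^2-\mu)^2+\Delta^2]^{-1/2}$. The singlet and triplet amplitudes are \cite{he}
\[
\varphi^s\propto f(k-\kappa)+f(k+\kappa),\qquad
\varphi^t\propto(k_x\pm ik_y)\,\frac{f(k-\kappa)-f(k+\kappa)}k .
\]
The triplet phase winds once, as also follows from the Green function in \cite{hw}; the factor $\varrho_k^*/\varrho_k$ printed there should read $\varrho_k^*/|\varrho_k|$. The function $f$ is even, decays as $x^{-2}$, and is singular only at $\pm b\pm ia$, where
\[
b+ia=\sqrt{\kappa^2+\mu+i\Delta},\qquad a^2=\frac\Delta2\cot\frac{\theta_b}2 .
\]
Apart from the factor $k_x\pm ik_y$, both amplitudes are even in $k$, hence functions of $\vec k\cdot\vec k$. Since $|{\rm Im}\sqrt{\vec k\cdot\vec k}|\le|{\rm Im}\,\vec k|$, they are analytic for $|{\rm Im}\,\vec k|<a$. For $\kappa>0$ both diverge at $\vec k=(\kappa+b+ia,0)$, where only $f(k-\kappa)$ is singular. By the Paley-Wiener theorem, each real-space amplitude multiplied by $e^{\eta|\vec r|}$ is square integrable for $\eta<a$ and is not for $\eta>a$. We have shown that $\Delta$ increases and $\theta_b$ decreases with $v_R$. Hence
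\begin{equation}
\begin{array}{l}
\text{singlet and triplet pairs have the same decay length }1/a,\\[2pt]
\text{and it is strictly decreasing in }v_R.
\end{array}\label{resa}
\end{equation}

In contrast, the length $\xi^s_{pair}$ of \cite{hw} is not monotone. Let $\epsilon_B\to0$ at fixed $\epsilon_F$ and fixed $\sigma=2\kappa k_F/\Delta_0$. The excess density of states $w-1$ has total weight $\kappa^2$. It changes the gap equation by at most $\kappa^2/\Delta_0\to0$ and the number equation by at most $\kappa^2$, so $\Delta/\Delta_0\to1$ and $\mu/\epsilon_F\to1$. In the variable $x=(k^2-\mu)/\Delta$ the singlet amplitude becomes proportional to
\[
[1+(x-\sigma)^2]^{-1/2}+[1+(x+\sigma)^2]^{-1/2}.
\]
After rescaling, the integrands that define $\xi^s_{pair}$ are uniformly $O(x^{-2})$ at large $|x|$, so the limit may be taken under the integrals. The Fourier transform of the limiting amplitude is proportional to $K_0(|y|)\cos\sigma y$, where $K_0$ is the modified Bessel function. Let $\langle\cdots\rangle$ denote the average over $y$ with weight $K_0(|y|)^2$. Parseval's identity gives
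\begin{equation}
\left(\frac{\xi^s_{pair}}{\xi_0}\right)^2\longrightarrow\frac{\langle y^2\cos^2\sigma y\rangle}{\langle y^2\rangle\langle\cos^2\sigma y\rangle}.\label{sing}
\end{equation}
For small $\sigma$ the right side is $1-\sigma^2(\langle y^4\rangle/\langle y^2\rangle-\langle y^2\rangle)+O(\sigma^4)$, which is below $1$. As $\sigma\to\infty$ it returns to $1$ by the Riemann-Lebesgue lemma. At weak binding the singlet length therefore first falls with $v_R$ and later rises again. This happens at $v_R/v_F$ of order $\Delta_0/\epsilon_F$, far below the smallest nonzero coupling plotted in \cite{hw}. Physically, the spins of a pair precess over the distance $1/\kappa$, which moves the outer part of the pair into the triplet channel. Once $1/\kappa\ll\xi_0$ the two channels alternate rapidly and sample the same envelope.

In summary, the critical Rashba coupling exists in the full many-body theory and obeys (\ref{vcex}), while its mean-field value obeys (\ref{vcmf}). In mean-field theory every linear SOC that cannot be gauged away increases the gap and the condensate fraction and reduces the pair size, as stated in (\ref{resgap}), (\ref{resn}) and (\ref{resxi}). For Rashba SOC the gap, the condensate fraction and the decay length are strictly monotone. The singlet length is not monotone, and neither are the gap and the condensate fraction for anisotropic SOC. We have not determined $v_R^c$ within the interval (\ref{vcex}), and our results on $\Delta$, $n_0$ and the lengths are not claimed beyond mean field. Two numerical observations also remain unproved: the monotonicity of $\xi$ itself \cite{ki}, and the inequality $\xi^t_{pair}>\xi^s_{pair}$ \cite{hw}.

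\end{document}
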